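\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\makeatletter
\@addtoreset{equation}{section}
\makeatother

\title{\bf BEREZIN QUANTIZATION OF QUANTUM BOUNDED SYMMETRIC DOMAINS AND ITS
UNIVERSALITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cF}{{\cal F}}
\newcommand{\pf}{{\bf Proof.} }
\newcommand{\epf}{\hfill $\blacksquare$\par\medskip}

\begin{document}
\maketitle

\section{Introduction}

Berezin's method \cite{B} turns the composition of operators in weighted
Bergman spaces into a deformation quantization in the sense of \cite{BFFLS}.
On a bounded symmetric domain it yields an invariant $*$-product \cite{CGR}.

Shklyarov, Sinel'shchikov and Vaksman carried the method over to the quantum
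disc. They showed \cite[theorem 3.1]{SSV} that the product of two polynomial
covariant symbols has an asymptotic expansion $\sum_kC_k(f_1,f_2)t^k$ with
polynomial coefficients, and they expressed $C_k$ through Al-Salam--Chihara
polynomials in the Laplacian. Their paper ends by pointing to the general
quantum bounded symmetric domains of \cite{SV}.

We extend this theorem to the quantum polynomial algebra attached to any
parabolic subalgebra of any simple Lie algebra, and we prove its converse.
The expansion is an ordered product of copies of the disc formula, one for
each root of the nilradical. It converges, and for bounded symmetric domains
we find the exact radius. Its coefficients are polynomials precisely for the
bounded symmetric domains and for two further series. In these cases {\sl
every} invariant formal deformation of the polynomial algebra is the Berezin
product after a unique change of parameter. In all other cases the algebra
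is rigid. The deformations are not assumed to be bidifferential, and the
action of the quantum group may be deformed as well.

The closest work on the expansion is that of Shklyarov and Zhang on the
quantum unit ball \cite{SZ1}; they also found the continuous Wallach range
for square quantum matrices \cite{SZ2}. On algebras of regular functions on
$G/L$, where the quantum group acts locally finitely, invariant products are
known to come from the inverse Shapovalov form \cite{AL, DM, KST}, and
Mudrov \cite{M} made them explicit by means of extremal projectors. Our
product over roots is a counterpart of the factorizations of the extremal
projector and of the dynamical Weyl group \cite{EV}. Classification theorems
are known in other settings: for $q=1$ under separation of variables
\cite{Ka}, for symmetric pairs with formal $q$ \cite{DNTY}, and for
semisimple module categories of full flag type over $U_q\mathfrak{sl}_n$
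\cite{H}. To our knowledge, neither the polynomiality criterion nor the
classification below is in the literature, the latter not even for the disc.

\section{Polynomials and covariant symbols}

We work over $\CC$ and fix $q\in(0,1)$. Let $\mathfrak g$ be a simple Lie
algebra with simple roots $\alpha_i$ and fundamental weights $\omega_i$,
$i\in I$, numbered as in Bourbaki. Long roots have $(\beta,\beta)=2$. Put
$q_\beta=q^{(\beta,\beta)/2}$, $q_i=q_{\alpha_i}$, $\rho=\sum\omega_i$,
$Q_+=\sum\ZZ_+\alpha_i$. For $U=U_q\mathfrak g$ we use the conventions of
\cite{J}, which agree with \cite{SSV}:
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.$$
The element $K_\gamma$ acts on a vector of weight $\mu$ by
$q^{(\gamma,\mu)}$. The pairing $U^{\le0}\times U^{\ge0}\to\CC$ of
\cite[6.12]{J} satisfies
$$(\eta,\xi\xi')=(\Delta\eta,\xi'\otimes\xi),\qquad
(\eta\eta',\xi)=(\eta\otimes\eta',\Delta\xi),\qquad
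(F_i,E_i)=-(q_i-q_i^{-1})^{-1},$$
and $(\eta K_\gamma,\xi K_\delta)=q^{-(\gamma,\delta)}(\eta,\xi)$ for
$\eta\in U^-$, $\xi\in U^+$.

Fix a non-empty subset $J\subset I$. The letter $j$ always denotes an
element of $J$. Let $\mathfrak l$ be the Levi subalgebra with simple roots
$\alpha_i$, $i\notin J$, let $\mathfrak n$ be the corresponding positive
nilradical, and let $\Phi$ be the set of roots of $\mathfrak n$. The {\sl
degree} of $\sum c_i\alpha_i$ is $\sum_{j\in J}c_j$. Let $L\subset U$ be
generated by all $K_\gamma$ and by $E_i,F_i$, $i\notin J$. Let $P^+$
(respectively $P^-$) be generated by $L$ and all $E_i$ (respectively all
$F_i$). A $U$-module is {\sl admissible} if it is a sum of finite
dimensional weight $L$-modules; it is then semisimple over $L$.

The dual space $U^*$ is a $U$-module algebra, with $(\xi f)(u)=f(u\xi)$.
Let $A^\pm$ be the span of the weight vectors $f\in U^*$ such that
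$f(pu)=\varepsilon(p)f(u)$ for $p\in P^\pm$. These are the algebras of
holomorphic and antiholomorphic polynomials. They are graded duals of
generalized Verma modules and have the characters of $S(\mathfrak n)$ and
$S(\mathfrak n^*)$. We write $A^\pm_\gamma$ for weight spaces, $A^\pm_{(n)}$
for the part of degree $\pm n$, and $\nu_0(f)=f(1)$ for the constant term.
Since $U=P^+U^-=P^-U^+$,
\begin{equation}\label{cofree}
\begin{array}{l}
\text{a subspace of $A^+\cap\ker\nu_0$ stable under all $F_i$ is zero,}\\
\text{a subspace of $A^-\cap\ker\nu_0$ stable under all $E_i$ is zero.}
\end{array}
\end{equation}

The {\sl polynomial algebra} is $A=A^+\otimes A^-$ with the commutation rule
given by the R-matrix:
\begin{equation}\label{braid}
ba=q^{-({\rm wt}\,a,\,{\rm wt}\,b)}\sum_s(\eta_sa)(\xi_sb),\qquad
a\in A^+,\ b\in A^-,
\end{equation}
where $\{\eta_s\}$, $\{\xi_s\}$ are dual homogeneous bases of $U^-$, $U^+$.
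It is a $U$-module algebra, see \cite[section 7]{SV} and \cite[chapter
7]{J}. The cases with abelian $\mathfrak n$ are the irreducible quantum
bounded symmetric domains of \cite{SV}, and $\mathfrak g=\mathfrak{sl}_2$
gives ${\rm Pol}(\CC)_q$.

Let $D'=\prod_{\gamma,\delta}A^+_\gamma\otimes A^-_{-\delta}$ be the
$U$-module of formal series, with coefficientwise convergence and with
constant term $\nu_0=\nu_0\otimes\nu_0$. Let $\cF\supset A$ be the space of
$L$-finite vectors in $D'$. It is an admissible submodule, since $E_j$ and
$F_jK_j$ are ${\rm ad}\,L$-finite by the Serre relations.

\begin{lemma}\label{frob}
Every coefficient of $f\in D'$ has the form $\nu_0(\xi f)$, with $\xi\in U$
independent of $f$. For an admissible module $Y$, the map
$\chi\mapsto\nu_0\chi$ is a bijection
${\rm Hom}_U(Y,\cF)\to{\rm Hom}_L(Y,\CC)$. In particular, a morphism from a
submodule of $Y$ to $\cF$ extends to $Y$.
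\end{lemma}

\pf $D'$ is the full dual of the right module $V^+\otimes V^-$, where
$V^\pm=\CC\otimes_{P^\pm}U$. The tensor identity gives
$V^+\otimes V^-\simeq V^-\otimes_{P^+}U$, and the triangular decomposition
gives $V^-\simeq\CC\otimes_LP^+$ over $P^+$. Thus
$V^+\otimes V^-\simeq\CC\otimes_LU$, with generator $1\otimes1$. The lemma
follows by Frobenius reciprocity and semisimplicity over $L$. \epf

Define $z_j\in A^+_{\alpha_j}$, $\bar z_j\in A^-_{-\alpha_j}$ by
$F_jz_j=-E_j\bar z_j=(q_j-q_j^{-1})^{-1}$. These elements implement the
action of the generators outside $L$. A similar phenomenon for quantum flag
manifolds is the subject of \cite{DN}.

\begin{lemma}
For all $f\in A$,
\begin{equation}\label{inner}
E_jf=z_jf-K_j(f)z_j,\qquad F_jK_jf=\bar z_jf-K_j(f)\bar z_j.
\end{equation}
\end{lemma}

\pf All four maps obey the rule $D(f_1f_2)=D(f_1)f_2+K_j(f_1)D(f_2)$, so we
may take $f\in A^\pm$. The first formula on $A^-$ and the second on $A^+$
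are the cases $a=z_j$ and $b=\bar z_j$ of (\ref{braid}). By the Leibniz
rule, the operator $Xa=z_ja-K_j(a)z_j$ on $A^+$ satisfies
$[X,F_i]=\delta_{ij}(K_j-K_j^{-1})/(q_j-q_j^{-1})$. So $X-E_j$ commutes with
all $F_i$. Its image lies in $\ker\nu_0$, hence is zero by (\ref{cofree}).
The same argument with the $E_i$ shows that
$F_jb=\bar z_jK_j^{-1}(b)-b\bar z_j$ on $A^-$. \epf

The {\sl Fock representation} of $A$ acts in $H=A^+$ by
$T(f)\psi=({\rm id}\otimes\nu_0)(f\psi)$; it is $L$-equivariant. Let
$t=(t_j)_{j\in J}$. Put $t_i=q_i^{-2}$ for $i\notin J$, and
$t^\gamma=\prod_{i\in I}t_i^{c_i}$ for $\gamma=\sum c_i\alpha_i$. The {\sl
weighted integral} of $f\in A$ is the power series
\begin{equation}\label{nu}
\nu_t(f)=\prod_{\beta\in\Phi}(1-t^\beta)\sum_\gamma t^\gamma\,
{\rm tr}_{H_\gamma}T(f),
\end{equation}
where ${\rm tr}_{H_\gamma}$ is the trace of a diagonal block. We have
$\nu_t(1)=1$, and $t=0$ gives the constant term. In each degree in $t$ the
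sum is a quantum trace ${\rm tr}(\,\cdot\,K_{2\rho}^{-1})$ over an
$L$-module, up to a factor. Hence $\nu_t$ is $L$-invariant. By cyclicity of
the trace,
\begin{equation}\label{kms}
\nu_t(af)=t^\gamma\nu_t(fa),\qquad\nu_t(fb)=t^\gamma\nu_t(bf),\qquad
a\in A^+_\gamma,\ b\in A^-_{-\gamma}.
\end{equation}

Let $\Lambda$ be the set of $t\in\CC^J$ such that
$|t^\gamma|q^{(\gamma,\gamma)}<1$ for all non-zero lowest weights $\gamma$
of the $L$-module $A^+$. It contains every $t$ with $|t^\beta|\le1$ for all
$\beta\in\Phi$.

\begin{lemma}\label{rat}
For $f\in A$, the series $\nu_t(f)$ is a rational function whose denominator
is a product of factors $1-t^\gamma q^{(\gamma,\gamma)}$ with $\gamma$ as
above. Hence it converges absolutely on $\Lambda$.
\end{lemma}

\pf We treat $f\in A^+_{(n)}A^-_{(n)}$ by induction on $n$. Let
$W^\pm\subset A^\pm_{(n)}$ be simple $L$-submodules, $n>0$. An invariant
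functional on $W^+W^-$ is zero unless they are dual. If they are dual, it is
determined by its value on $ab$, where $a$ is a lowest vector of weight
$\gamma$ and $b$ is a highest vector. By (\ref{braid}),
$ba=q^{(\gamma,\gamma)}ab+f'$ with $f'\in\sum_{m<n}A^+_{(m)}A^-_{(m)}$. Now
(\ref{kms}) gives
$(1-t^\gamma q^{(\gamma,\gamma)})\nu_t(ab)=t^\gamma\nu_t(f')$. \epf

This recursion is a form of the equation of \cite{ABRR}. Its first instance
gives
\begin{equation}\label{first}
\nu_t(\bar z_jz_j)=\frac{c_j}{1-q_j^2t_j},\qquad
c_j=\frac{q_j^2}{q_j-q_j^{-1}}.
\end{equation}

Introduce two operators in $A$, both of which preserve $H=A^+$:
$$e_jx=z_jx-q_j^2t_jK_j(x)z_j,\qquad\varphi_jx=F_jK_jx.$$
From (\ref{kms}), the $K_j$-invariance of $\nu_t$ and (\ref{inner}) we get
\begin{equation}\label{adj}
\nu_t(b\cdot e_jx)=\nu_t\big((bz_j-z_jK_j^{-1}(b))x\big)
=-\nu_t\big((E_jK_j^{-1}b)\,x\big),\qquad b\in A^-,\ x\in A.
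\end{equation}
Let $t\in\Lambda$. The kernel in $A^-$ of the pairing $\nu_t(ba)$ between
$A^-$ and $A^+$ lies in $\ker\nu_0$. It is stable under $L$ and, by
(\ref{adj}), under the $E_j$. So it is zero, and the pairing is
non-degenerate on each $A^-_{-\gamma}\times A^+_\gamma$. We can therefore
define the {\sl Toeplitz operator} $\widehat f$ in $H$ by
$$\nu_t(b\cdot\widehat f\psi)=\nu_t(bf\psi),\qquad
f\in A,\ \psi\in H,\ b\in A^-.$$
The map $f\mapsto\widehat f$ is multiplicative on $A^+$ and on $A^-$. For
$f=\sum a_sb_s\in\cF$ put $Q_t(f)=\sum\widehat a_s\widehat b_s$. On any
given vector this sum is finite.

\begin{proposition}\label{symb}
For $t\in\Lambda$, $Q_t$ is an $L$-equivariant bijection of $\cF$ onto the
algebra of ${\rm ad}\,L$-finite operators in $H$, and
\begin{equation}\label{impl}
\begin{aligned}
Q_t(E_jf)&=e_jQ_t(f)-Q_t(K_jf)e_j,\\
Q_t(F_jK_jf)&=\varphi_jQ_t(f)-Q_t(K_jf)\varphi_j.
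\end{aligned}
\end{equation}
\end{proposition}

\pf The operators coming from $A^+_{\gamma+\delta}\otimes A^-_{-\gamma}$
kill $H_{\gamma'}$ unless $\gamma'-\gamma\in Q_+$. By non-degeneracy,
restriction to $H_\gamma$ identifies this tensor product with
${\rm Hom}(H_\gamma,H_{\gamma+\delta})$. Induction on $\gamma$ shows that
series of weight $\delta$ correspond bijectively to operators of weight
$\delta$.

The vector $\widehat f\psi$ is the projection of $f\psi$ to $A^+$ along
$\{x\in A\,|\,\nu_t(A^-x)=0\}$. This complement is stable under $L$, under
$e_j$ by (\ref{adj}), and under $\varphi_j$ by (\ref{inner}), (\ref{kms}).
So the projection commutes with all of them. Moreover,
$$e_j(fx)=(E_jf)x+K_j(f)e_jx,\qquad
\varphi_j(fx)=(F_jK_jf)x+K_j(f)\varphi_jx.$$
Hence $f\mapsto\widehat f$ is $L$-equivariant and satisfies (\ref{impl}). By
the Leibniz rule the same holds for $ab\mapsto\widehat a\,\widehat b$. \epf

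We call $f$ the {\sl covariant symbol} of $Q_t(f)$ and put
$$m_t(f_1,f_2)=Q_t^{-1}\big(Q_t(f_1)Q_t(f_2)\big),\qquad f_1,f_2\in\cF.$$
By proposition \ref{symb}, $(\cF,m_t)$ is an associative $U$-module algebra.
Since $Q_0=T$ on $A$, the product $m_0$ extends that of $A$. From now on
$\cF$ carries the product $m_0$ and acts in $H$ through $Q_0$. Then
(\ref{inner}) holds on $\cF$.

For the disc, $\nu_t(z^{*k}z^k)=(q^2;q^2)_k/(q^2t;q^2)_k$. So for
$t=q^{4\alpha}$ our $m_t$ is that of \cite{SSV}.

\section{\boldmath The $*$-product and its universality}

Choose a reduced expression $s_{i_1}\cdots s_{i_M}$ of the longest element
of the Weyl group such that the first $N=|\Phi|$ of the roots
$\beta_l=s_{i_1}\cdots s_{i_{l-1}}\alpha_{i_l}$ form $\Phi$. Let
$E_{\beta_l}=T_{i_1}\cdots T_{i_{l-1}}E_{i_l}$ and
$F_{\beta_l}=T_{i_1}\cdots T_{i_{l-1}}F_{i_l}$ be Lusztig's root vectors, as
in \cite[chapter 8]{J}.

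A tilde will mark the objects attached to $J=I$. Thus
$A\subset\widetilde A$ and $\cF\subset\widetilde\cF$ as $U$-modules. By
lemma \ref{frob} there is a unique $U$-endomorphism $\square_l$ of
$\widetilde\cF$ with
$$\nu_0(\square_lf)=\nu_0(\Omega_lf),\qquad
\Omega_l=q_{\beta_l}^{-1}F_{\beta_l}E_{\beta_l}.$$
It is the Laplacian along the root $\beta_l$. Put $p_{-1}=0$ and, as in
\cite{SSV},
$$p_k(x;q)=\sum_{s=0}^k\frac{(q^{-2k};q^2)_s}{(q^2;q^2)_s^2}q^{2s}
\prod_{i=0}^{s-1}\big(1-q^{2i}((1-q^2)^2x+1+q^2)+q^{4i+2}\big).$$
Define operators $B_n$, $n\in\ZZ_+^J$, by
\begin{equation}\label{prod}
\sum_nB_nt^n=\prod_{l=1}^N\ \sum_{k=0}^\infty
\big(p_k(\square_l;q_{\beta_l})-p_{k-1}(\square_l;q_{\beta_l})\big)
\,t^{k\beta_l},
\end{equation}
with $l$ increasing from left to right. Each $B_n$ is a polynomial in the
$\square_l$.

\begin{theorem}\label{main}
For $a_1,a_2\in A^+$, $b_1,b_2\in A^-$ and $t\in\Lambda$,
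\begin{equation}\label{exp}
m_t(a_1b_1,a_2b_2)=\sum_na_1B_n(b_1a_2)b_2\,t^n,
\end{equation}
and the series converges absolutely in each coefficient. For a bounded
symmetric domain of rank $r$ and root multiplicity $d$ (the number denoted
by $a$ in \cite{FK}), this holds whenever
$$|t|<q^{d(r-1)-2},$$
and in no larger disc do all the series (\ref{exp}) converge.
\end{theorem}

For the disc, $\square_1$ is the Laplace--Beltrami operator $\square$ of
\cite{SSV}: both are morphisms, and both send $z^kz^{*k}$ to a series with
constant term $\delta_{k1}$. So (\ref{exp}) becomes \cite[theorem 3.1]{SSV},
with the asymptotic expansion replaced by an equality for $|t|<q^{-2}$.

Formula (\ref{exp}) extends termwise to $f_1,f_2\in\cF$, because each
coefficient of $m_t(f_1,f_2)$ involves only finitely many terms of $f_1$ and
$f_2$. We write the resulting formal series as
$$f_1*f_2=f_1f_2+\sum_{n\ne0}C_n(f_1,f_2)t^n,$$
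and denote the coefficient of $t_j$ by $C_j$. Being the Taylor series of
$m_t$, this product makes $\cF[[t]]$ an associative $U$-module algebra.

Call $(\mathfrak g,J)$ {\sl spherical} if $\mathfrak n$ is abelian, or
$\mathfrak g=\mathfrak{so}_{2n+1}$ and $J=\{n\}$, or
$\mathfrak g=\mathfrak{sp}_{2n}$ and $J=\{1\}$. These are the Levi
subalgebras in Kr\"amer's list \cite{Kr}. In each of these cases $|J|=1$.

\begin{theorem}\label{pol}
All $C_n$ map $A\times A$ into $A$ if and only if $(\mathfrak g,J)$ is
spherical.
\end{theorem}

Let $X$ be $A$ or $\cF$. An {\sl invariant deformation} of $X$ consists of a
$\CC[[h]]$-linear action of $U$ on $X[[h]]$ and an associative
$\CC[[h]]$-bilinear multiplication which is a morphism of $U$-modules, both
reducing to the original ones modulo $h$. An {\sl isomorphism} of
deformations is a $\CC[[h]]$-linear map ${\rm id}+O(h)$ respecting both
structures. For $\tau\in(h\CC[[h]])^J$, let $X_\tau$ be $X[[h]]$ with the
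undeformed action and with the product $*$ taken at $t=\tau$.

\begin{theorem}\label{univ}
i) If $(\mathfrak g,J)$ is spherical, every invariant deformation of $A$ is
isomorphic to $A_\tau$ for exactly one $\tau\in h\CC[[h]]$.

ii) Otherwise every invariant deformation of $A$ is isomorphic to the
trivial one.

iii) For all $(\mathfrak g,J)$, every invariant deformation of $\cF$ is
isomorphic to $\cF_\tau$ for exactly one $\tau\in(h\CC[[h]])^J$.

In each case the isomorphism is unique.
\end{theorem}

Theorem \ref{main} is proved in section 4, and the sufficiency in theorem
\ref{pol} in section 5. Sections 6 and 7 contain the remaining proofs.

\section{Factorization of the Berezin transform}

For $t\in\Lambda$ define the {\sl Berezin transform} ${\cal B}_t:A\to\cF$ as
the morphism with $\nu_0{\cal B}_t=\nu_t$. For $a\in A^+$, $b\in A^-$, the
constant term of $m_t(b,a)$ is
$\nu_0(\widehat b\,\widehat a\,1)=\nu_t(ba)$. So
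$m_t(b,a)={\cal B}_t(ba)$ by lemma \ref{frob}, and therefore
\begin{equation}\label{mB}
m_t(a_1b_1,a_2b_2)=a_1{\cal B}_t(b_1a_2)b_2.
\end{equation}
Each coefficient of ${\cal B}_tf$ has the form $\nu_t(\xi f)$, so its Taylor
series converges absolutely on $\Lambda$. To find this series we compute the
diagonal entries of $T(f)$ in a PBW basis. The computation is close in
spirit to the identification of Soibelman's modules with $U^+$ in
\cite{KOY, Sa, T}.

We use two standard facts. First, the monomials
$E^k=E_{\beta_M}^{k_M}\cdots E_{\beta_1}^{k_1}$ and
$F^k=F_{\beta_M}^{k_M}\cdots F_{\beta_1}^{k_1}$ are bases of $U^+$ and
$U^-$, and \cite[8.24, 8.29]{J}
\begin{equation}\label{orth}
(F^k,E^{k'})=\delta_{kk'}\prod_{l=1}^M\prod_{s=1}^{k_l}
\frac{q_{\beta_l}(1-q_{\beta_l}^{2s})}{(1-q_{\beta_l}^2)^2}.
\end{equation}
Second, there is the straightening law \cite{LS}: for $m<l$, the product
$E_{\beta_m}E_{\beta_l}$ is a power of $q$ times $E_{\beta_l}E_{\beta_m}$
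plus a combination of ordered monomials in
$E_{\beta_{m+1}},\ldots,E_{\beta_{l-1}}$. The same holds for the $F_\beta$.

By straightening, the $F^k$ with $k_m>0$ for some $m>l$ span the right ideal
$\sum_{m>l}F_{\beta_m}U^-$. By (\ref{orth}), its annihilator in $U^+$ is the
subalgebra generated by $E_{\beta_1},\ldots,E_{\beta_l}$. The same is true
with $E$ and $F$ interchanged. Duality between product and coproduct now
gives, for $\beta=\beta_l$,
\begin{equation}\label{cop}
\begin{aligned}
\Delta E_\beta-E_\beta\otimes1-K_\beta\otimes E_\beta&\in
\sum_{m<l}E_{\beta_m}U^{\ge0}\otimes U^+,\\
\Delta F_\beta-F_\beta\otimes K_\beta^{-1}-1\otimes F_\beta&\in
\sum_{m<l}U^-\otimes F_{\beta_m}U^{\le0}.
\end{aligned}
\end{equation}
(In the remaining terms the relevant tensor factor has non-zero weight of
height less than that of $\beta_l$, so it involves earlier root vectors
only.)

Until the end of proposition \ref{diag} we take $J=I$. The algebra
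$U^{\le0}$ acts in $H=A^+$ in the natural way. Define a representation $\pi$
of $U^{\ge0}$ in $H$ as follows: $K_\gamma$ acts naturally, and
$\xi\in U^+$ acts as left multiplication by the element of $A^+$ whose
restriction to $U^{\le0}$ is $(\,\cdot\,,S^{-1}\xi)$. Then $\pi(E_i)=z_i$
and
\begin{equation}\label{piS}
\nu_0\big(\eta\,\pi(S\xi)1\big)=q^{-(\gamma,\gamma)}(\eta,\xi),\qquad
\eta\in U^-,\ \xi\in U^+_\gamma.
\end{equation}
By (\ref{braid}), the element of $A^-_{-\gamma}$ whose restriction to $U^+$
is $(\eta,\,\cdot\,)$ acts in $H$ as $\eta K_\gamma$. By (\ref{inner}), we
have the following equalities of operators for $f\in A$:
\begin{equation}\label{ad}
\xi(f)=\sum\pi(\xi_{(1)})f\pi(S\xi_{(2)}),\qquad
\eta(f)=\sum\eta_{(1)}fS(\eta_{(2)}),\qquad
\xi\in U^{\ge0},\ \eta\in U^{\le0}.
\end{equation}

Let $z_\beta\in A^+$ and $\bar z_\beta\in A^-$ be the elements which act as
$-\pi(K_\beta S(E_\beta))$ and $F_\beta K_\beta$. Introduce vectors and
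covectors
$$v_k=z_{\beta_1}^{k_1}\cdots z_{\beta_M}^{k_M}\in H,\qquad
v'_k=\nu_0\circ\bar z_{\beta_M}^{k_M}\cdots\bar z_{\beta_1}^{k_1}.$$
Move all $K_\beta$ to the ends and use (\ref{piS}). The powers of $q$ that
arise multiply to $\prod_lq_{\beta_l}^{2k_l}$, so (\ref{orth}) gives
\begin{equation}\label{norm}
v'_k(v_{k'})=\delta_{kk'}\prod_l\prod_{s=1}^{k_l}n_{l,s},\qquad
n_{l,s}=-\frac{q_{\beta_l}^3(1-q_{\beta_l}^{2s})}{(1-q_{\beta_l}^2)^2}.
\end{equation}
Let $H^l$ and $H'^l$ be the spans of those $v_k$ and $v'_k$ for which
$k_1=\dots=k_{l-1}=0$. Let $1_l$ be the $l$-th unit multi-index.

\begin{lemma}\label{red}
Let $\beta=\beta_l$ and $k_1=\dots=k_{l-1}=0$. Then
\begin{equation}\label{shift}
z_\beta v_k=v_{k+1_l},\quad\bar z_\beta v_k=n_{l,k_l}v_{k-1_l},\quad
v'_k\bar z_\beta=v'_{k+1_l},\quad v'_kz_\beta=n_{l,k_l}v'_{k-1_l}.
\end{equation}
For $f\in A$, $v\in H^l$, $v'\in H'^l$,
\begin{equation}\label{loc}
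v'\,E_\beta(f)=v'\big(z_\beta f-K_\beta(f)z_\beta\big),\qquad
(F_\beta K_\beta)(f)\,v=\big(\bar z_\beta f-K_\beta(f)\bar z_\beta\big)v.
\end{equation}
\end{lemma}

\pf The first and third formulas in (\ref{shift}) hold by definition. The
element $s_{i_{l-1}}\cdots s_{i_1}$ makes $\beta_1,\ldots,\beta_{l-1}$
negative and keeps $\beta_l$ positive. So no non-empty sum of these earlier
roots is a multiple of $\beta_l$. By straightening, left multiplication by
$z_\beta$ therefore preserves the span of the $v_{k'}$ outside $H^l$. With
(\ref{norm}) this gives the fourth formula. The second follows in the same
way.

We prove (\ref{loc}) by induction on $l$, together with the relations
$H'^l\pi(E_{\beta_m})=0$ and $S(F_{\beta_m})H^l=0$ for $m<l$. Given these
relations, (\ref{cop}) and (\ref{ad}) yield
$$v'E_\beta(f)=v'\big(\pi(E_\beta)f-K_\beta(f)z_\beta\big),\qquad
F_\beta(f)v=\big(F_\beta fK_\beta+fS(F_\beta)\big)v.$$
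For $f=1$ we obtain $v'\pi(E_\beta)=v'z_\beta$ and
$S(F_\beta)v=-\bar z_\beta v$, which proves (\ref{loc}). Since $n_{l,0}=0$,
the same two equalities and (\ref{shift}) give the relations for $l+1$. \epf

\begin{proposition}\label{diag}
The diagonal entries $\langle f\rangle_k=v'_k(fv_k)/v'_k(v_k)$ of $f\in A$
are
$$\langle f\rangle_k=\nu_0\big(p_{k_1}(\square_1;q_{\beta_1})\cdots
p_{k_M}(\square_M;q_{\beta_M})f\big).$$
\end{proposition}

\pf We may assume that $f$ has weight zero. Fix $l$ and
$k_{l+1},\ldots,k_M$. Write $\langle f\rangle_s$ for the entry with index
$(0,\ldots,0,s,k_{l+1},\ldots,k_M)$, and abbreviate $z_{\beta_l}$,
$\bar z_{\beta_l}$, $q_{\beta_l}$ to $z$, $\bar z$, $q$. By lemma \ref{red},
\begin{align*}
q^3\langle\Omega_lf\rangle_s
&=\langle\bar z(zf-fz)-q^2(zf-fz)\bar z\rangle_s\\
&=n_{l,s+1}(\langle f\rangle_s-\langle f\rangle_{s+1})
+q^2n_{l,s}(\langle f\rangle_s-\langle f\rangle_{s-1}).
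\end{align*}
This is the recurrence
$$(1-q^2)^2x\,p_s=(1-q^{2s+2})(p_{s+1}-p_s)+q^2(1-q^{2s})(p_{s-1}-p_s)$$
of the Al-Salam--Chihara polynomials with base $q^2$ and both parameters
equal to $q$ \cite[14.8]{KLS}. Hence
$\langle f\rangle_s=\langle p_s(\Omega_l)f\rangle_0$. Applying this for
$l=1,\ldots,M$ in turn, we get
$\langle f\rangle_k=\nu_0(p_{k_M}(\Omega_M)\cdots p_{k_1}(\Omega_1)f)$.
Finally, the $\square_l$ commute with $U$, so replacing each $\Omega_l$ by
$\square_l$ reverses the order of the factors. \epf

Return to an arbitrary $J$. The subspace $A^+\subset\widetilde A^+$ is the
annihilator of $\sum_{i\notin J}F_iU^-=\sum_{m>N}F_{\beta_m}U^-$. So the
ordered monomials in $z_{\beta_1},\ldots,z_{\beta_N}$ form a basis of $A^+$.
Likewise those in $\bar z_{\beta_1},\ldots,\bar z_{\beta_N}$ form a basis of
$A^-$. Computing the traces in (\ref{nu}) by proposition \ref{diag}, we find
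$\nu_t(f)=\sum_n\nu_0(B_nf)t^n$ for $f\in A$. Replace $f$ by $\xi f$ and use
lemma \ref{frob}. This gives ${\cal B}_tf=\sum_nt^nB_nf$, and (\ref{exp})
follows from (\ref{mB}).

For the radius of convergence we need an analogue of $1-zz^*$. For the
quantum matrix ball it appears in \cite{SSV2}.

\begin{lemma}\label{y}
Let $y_j\in\cF$ act on $H_\gamma$ as $q^{2(\omega_j,\gamma)}$. Then
$y_j\in A$.
\end{lemma}

\pf We have $F_iy_j=\delta_{ij}(q_j^2-1)y_j\bar z_j$, by $L$-invariance and
(\ref{inner}). Define operators in $A^-$ by
$F'_ib=F_ib+\delta_{ij}(1-q_j^2)b\bar z_j$. Then all
$F_i\otimes K_i^{-1}+1\otimes F'_i$ kill $y_j$. For $\eta\in U^-$ let
$b_\eta\in A^-$ be obtained by evaluating the first tensor factor of $y_j$
at $\eta$. We get $b_1=1$ and $b_{\eta F_i}=-K_iF'_ib_\eta$. So all $b_\eta$
lie in the span $W$ of the vectors $F'_{i_1}\cdots F'_{i_n}1$, and it is
enough to show that $\dim W<\infty$.

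A direct computation gives
$[E_i,F'_j]=\delta_{ij}(q_j^2K_j-K_j^{-1})/(q_j-q_j^{-1})$. Thus $E_i$,
$q_j^{-\delta_{ij}}F'_i$, $q_j^{\delta_{ij}}K_i$ satisfy the relations of
$U$, except possibly the Serre relations. For the algebra with these
relations, $W$ is a module with highest weight $\omega_j$, and it is simple
by (\ref{cofree}). Such a module is unique, so $W$ is the finite dimensional
fundamental module of $U$. \epf

Let $\mathfrak n$ be abelian, and let $\gamma_1=\alpha_j,\ldots,\gamma_r$ be
Harish-Chandra's strongly orthogonal roots. They are long, and
$(\rho,\gamma_i)=1+d(i-1)$. The lowest weights of $S(\mathfrak n)$ are
$\gamma=\sum m_i\gamma_i$ with $m_1\ge\dots\ge m_r\ge0$ \cite{Sch}. For
$\beta\in\Phi$ we have $t^\beta=tq^{2-2(\rho,\beta)}$. With $m=\sum m_i$,
Chebyshev's sum inequality gives $2\sum(i-1)m_i\le(r-1)m$, whence
$$|t^\gamma|q^{(\gamma,\gamma)}=|t|^mq^{\sum(2m_i^2-2d(i-1)m_i)}
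\le\big(|t|q^{2-d(r-1)}\big)^m.$$
So $\Lambda$ contains the disc in theorem \ref{main}.

On the other hand,
$\nu_t(y_j)=\prod_{\beta\in\Phi}(1-t^\beta)/(1-q^2t^\beta)$ by (\ref{nu}).
The cancellations in this product are those in the classical identity
$$\prod_{\beta\in\Phi}\frac{\lambda-(\rho,\beta)}{\lambda+1-(\rho,\beta)}
=\prod_{i=0}^{r-1}\frac{\lambda-N/r-id/2}{\lambda-id/2},$$
under $t=q^{2\lambda-2}$. (The two sides are Harish-Chandra's and Hua's
expressions for the ratio of the formal degrees at $\lambda$ and
$\lambda+1$; see \cite{FK}.) Since $N/r>d(r-1)/2$, the function $\nu_t(y_j)$
has a pole at $t=q^{d(r-1)-2}$. By lemma \ref{y} and the triangularity of
(\ref{braid}), $y_j$ is a finite sum of products $ba$. As $\nu_t(ba)$ is the
constant term of $m_t(b,a)$, the radius cannot be increased. Theorem
\ref{main} is proved.

\section{Polynomiality of the coefficients}

In this section $(\mathfrak g,J)$ is spherical. We use the following
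classical fact: {\sl $S(\mathfrak n)$ is a multiplicity free $\mathfrak
l$-module, each of its highest weights $\mu$ is $\mathfrak g$-dominant, and
the simple $\mathfrak g$-module $V(\mu)$ has a non-zero $\mathfrak l$-fixed
vector.}

For abelian $\mathfrak n$ this combines Schmid's theorem \cite{Sch} with the
Cartan--Helgason theorem; it is used in this form in \cite{SaZ}. For
$\mathfrak{so}_{2n+1}$ we have $\mathfrak n=\CC^n\oplus\bigwedge^2\CC^n$,
and the highest weights are freely generated by
$\omega_1,\ldots,\omega_{n-1},2\omega_n$. For $\mathfrak{sp}_{2n}$ we have
$\mathfrak n=\CC^{2n-2}\oplus\CC$, and they are freely generated by
$\omega_2,2\omega_1$. In both cases these are the spherical weights in
\cite[table 1]{Kr}. The fact concerns characters only, so it holds for $A^+$
and for simple $U$-modules.

Let $A^+[\mu]\subset A^+_{(n)}$ be the $L$-component with highest weight
$\mu$, and let $A^-[\mu]\subset A^-_{(n)}$ be the dual component.

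\begin{proposition}\label{Dmu}
There is a morphism of $U$-modules $D_\mu:A\to A$ such that $\nu_0D_\mu$ is
non-zero on $A^+[\mu]A^-[\mu]$ and vanishes on all other
$A^+[\mu']A^-[\mu']$ with $\deg\mu'\ge n$.
\end{proposition}

\pf Let $V=V(\mu)$, let $V'$ be the dual simple module, and put
$Y=A^+\otimes V'$. Decompose $V'$ over $L$. This writes the character of $Y$
as a sum of characters of generalized Verma modules, one of which is the
character of $A^+$. So the trivial module is a subquotient of $Y$.

Let $Y_0$ be the direct summand of $Y$ on which the centre of $U$ has the
trivial generalized character. By the Harish-Chandra theorem, each minimal
weight of $Y_0$ has the form $\rho-w\rho$. Hence all weights of $Y_0$ lie in
$Q_+$, and $0$ is one of them. The zero weight space of $Y_0$ is killed by
all $F_i$, so it consists of $L$-invariants, and it meets $\sum E_iY_0$
trivially. A non-zero functional $\ell$ on it, extended by zero, is
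therefore $P^+$-invariant. Thus $\Psi(x)(u)=\ell(ux)$ defines a morphism
$\Psi:A^+\otimes V'\to A^+$ with $\nu_0\Psi\ne0$.

Combining $\Psi$ with the invariant vector of $V'\otimes V$, we obtain a
morphism $\Psi^+:A^+\to A^+\otimes V$. The map
$\psi^+=(\nu_0\otimes{\rm id})\Psi^+:A^+\to V$ is a non-zero morphism of
$P^+$-modules. Let $m$ be the largest degree in which it is non-zero. Then
$\psi^+(A^+_{(m)})$ is an $L$-submodule killed by $E_j$, so it is the top
$L$-component of $V$. Hence $m=n$, and in this degree $\psi^+$ is non-zero
only on $A^+[\mu]$.

Symmetrically, there is a morphism $\Psi^-:A^-\to V'\otimes A^-$ such that
$\psi^-=({\rm id}\otimes\nu_0)\Psi^-$ vanishes on $A^-_{(m)}$ for $m>n$. On
$A^-_{(n)}$ it maps $A^-[\mu]$ onto the bottom $L$-component of $V'$ and
kills the other components. Let ${\rm ev}:V\otimes V'\to\CC$ be the
invariant pairing, and put
$$D_\mu=({\rm id}\otimes{\rm ev}\otimes{\rm id})(\Psi^+\otimes\Psi^-).$$
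Then $\nu_0D_\mu(ab)={\rm ev}(\psi^+a\otimes\psi^-b)$ has the required
properties. \epf

By (\ref{nu}), the $L$-invariant functional $\nu_0B_n$ vanishes on
$A^+_{(m)}A^-_{(m)}$ for $m>n$. Since $A^+$ is multiplicity free,
proposition \ref{Dmu} and descending induction on the degree show that it is
a finite linear combination of the $\nu_0D_\mu$. By lemma \ref{frob}, $B_n$
is the same combination of the $D_\mu$ on $A$. So $B_n(A)\subset A$, and the
sufficiency in theorem \ref{pol} follows from (\ref{exp}).

\section{Invariant cocycles}

Now $J$ is arbitrary and $X$ is $A$ or $\cF$. For $\beta=0$ or
$\beta=\alpha_j$, a {\sl $\beta$-derivation} is a linear map $D:X\to\cF$ of
weight $\beta$ with $D(f_1f_2)=D(f_1)f_2+K_\beta(f_1)D(f_2)$. Let
$f_0\in\cF$ be the projection $\psi\mapsto\nu_0(\psi)1$ in $H$. To
distinguish it from the product, we write $f[\psi]$ for the action of
$f\in\cF$ on $\psi\in H$.

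\begin{lemma}\label{der}
A $\beta$-derivation $D$ with $D(A^+)=0$ and $\nu_0D(A^-_{-\beta})=0$ is
zero.
\end{lemma}

\pf For $b\in A^-_{-\gamma}$ the vector $D(b)[1]$ lies in
$H_{\beta-\gamma}$. This space is zero unless $\gamma$ is $0$ or $\beta$,
and in those cases $D(b)[1]=0$ by assumption. The Leibniz rule gives
$D(f)[1]=0$ for all $f\in A$. Then $D(f)[a]=D(fa)[1]=0$ for $a\in A^+$, so
$D(A)=0$.

If $X=\cF$, define an operator $g$ in $H$ by $g\psi=D(\psi f_0)[1]$.
Applying $D$ to $f\psi f_0=f[\psi]f_0$, we get $D(f)=gf-K_\beta(f)g$. On any
finite set of vectors a series $f\in\cF$ acts as its sufficiently long
partial sums do. So $D(A)=0$ implies $D=0$. \epf

An {\sl invariant cocycle} is a morphism of $U$-modules
$\mu:X\otimes X\to\cF$ with
$$f_1\mu(f_2,f_3)-\mu(f_1f_2,f_3)+\mu(f_1,f_2f_3)-\mu(f_1,f_2)f_3=0.$$
For $\chi:X\to\cF$ put
$\partial\chi(f_1,f_2)=f_1\chi(f_2)-\chi(f_1f_2)+\chi(f_1)f_2$. The $C_j$
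are invariant cocycles. By the definition of $m_t$ and (\ref{first}),
\begin{equation}\label{Cj}
C_j(A^+,A)=C_j(A,A^-)=0,\qquad
\nu_0C_j(\bar z_i,z_i)=\delta_{ij}q_j^2c_j\quad(i\in J).
\end{equation}

\begin{proposition}\label{coc}
Every invariant cocycle equals $\sum_j\kappa_jC_j+\partial\chi$ for a unique
$\kappa\in\CC^J$ and a unique morphism of $U$-modules $\chi:X\to\cF$.
\end{proposition}

\pf The zero weight spaces of $A^\pm$ and of $A^\pm\otimes A^\pm$ (equal
signs) are one-dimensional. By lemma \ref{frob}, a morphism from one of
these modules to $\cF$ is a multiple of the inclusion or of the product.

{\sl Uniqueness.} Suppose that $\sum\kappa_jC_j+\partial\chi=0$. Evaluation
at $(1,1)$ gives $\chi(1)=0$, so $\chi(A^\pm)=0$. Evaluation on
$A^+\otimes A^-$ gives $\chi(A)=0$. Now $\kappa=0$ by (\ref{Cj}), and
$\chi=0$ by lemma \ref{der}.

{\sl Existence for $X=A$.} After subtracting a multiple of
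$\partial({\rm id})$, we may assume that $\mu$ vanishes on $A^+\otimes A^+$
and $A^-\otimes A^-$. The morphism $\chi(ab)=\mu(a,b)$, where $a\in A^+$,
$b\in A^-$, vanishes on $A^\pm$. After adding $\partial\chi$, we may assume
that $\mu$ also vanishes on $A^+\otimes A^-$. The cocycle identity then
gives $\mu(A^+,A)=\mu(A,A^-)=0$, which is separation of variables in the
sense of \cite{Ka}. Subtracting a combination of the $C_j$, we arrange in
addition that $\nu_0\mu(\bar z_j,z_j)=0$ for all $j$. We claim that now
$\mu=0$.

Consider the $U$-module algebra $A\oplus h\cF$, $h^2=0$, with the product
$\circ=m_0+h\mu$. Both $E_j$ and $f\mapsto z_j\circ f-K_j(f)\circ z_j$ obey
the $K_j$-twisted Leibniz rule in it. By (\ref{inner}) their difference is
$hD$, where $D(f)=\mu(K_jf,z_j)$. So $D$ is an $\alpha_j$-derivation, and it
is zero by lemma \ref{der}. Thus $\{a\in A^+\,|\,\mu(A,a)=0\}$ contains all
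$z_j$. This set is an $L$-stable subalgebra.

The spaces $Lz_j$ generate $A^+$. Indeed, consider the annihilator of
$\sum_j(Lz_j)A^+$ in $A^-\cap\ker\nu_0$ under the pairing $\nu_0(ba)$. It is
an $L$-submodule, and the $E_j$ kill it by (\ref{adj}). So it is zero by
(\ref{cofree}), and induction on the degree applies. Likewise the
$L\bar z_j$ generate $A^-$, because $\bar z_j$ acts in $H$ as $F_jK_j$. We
conclude that $\mu(A,A^+)=0$. Together with $\mu(A,A^-)=0$ and the cocycle
identity, this gives $\mu=0$.

{\sl Existence for $X=\cF$.} Morphisms $A\to\cF$ extend to $\cF$, so by the
previous case we may assume that $\mu(A,A)=0$. Define an $L$-equivariant map
$\chi_0:\cF\to\cF$ by $\chi_0(f)[\psi]=\mu(f,\psi f_0)[1]$. The cocycle
identity with $f_3=\psi f_0$ says that $\mu=\partial\chi_0$. In particular
$\chi_0$ is a derivation on $A$.

The operator $g\psi=\chi_0(\psi)[1]$ commutes with $L$, and
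$\chi_0(a)=ga-ag$ for $a\in A^+$. Put $\chi(f)=\chi_0(f)-gf+fg$. Then $\chi$
is $L$-equivariant, $\partial\chi=\mu$, and $\chi(A)=0$ by lemma \ref{der}.
Let $\xi$ be $E_j$ or $F_jK_j$. Since $\partial\chi$ is a morphism,
$\xi\chi-\chi\xi$ obeys the $K_j$-twisted Leibniz rule, and it vanishes on
$A$. The second paragraph of the proof of lemma \ref{der}, which does not
use the weight, shows that it is zero. So $\chi$ is a morphism of
$U$-modules. \epf

\section{Invariant deformations}

Proposition \ref{coc} allows $\chi$ to take values in formal series. Two
more lemmas are needed to return to polynomials. We regard $A$ as an algebra
of operators in $H$.

\begin{lemma}\label{int}
Let $g$ be an operator in $H$ of weight $\pm\alpha_j$ such that
$gf-K_j(f)g\in A$ for all $f\in A$. Then $g\in A$.
\end{lemma}

\pf Write $y=y_j$, so that $yg=q_j^{\pm2}gy$. The map
$f\mapsto gf-K_j(f)g$ sends $g^ny$ to $(1-q_j^{\pm(2n+2)})g^{n+1}y$. By
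lemma \ref{y} and induction, $g^ny\in A$ for all $n$.

The ordered monomials in $z_\beta$, $\bar z_\beta$, $\beta\in\Phi$, form a
basis of $A$ indexed by $(k,k')\in\ZZ_+^{2N}$. Order the indices first by
$\sum(k_l+k'_l)\,{\rm ht}\,\beta_l$ and then lexicographically. This is a
well-ordering. Let $\epsilon(f)$ be the largest index occurring in $f\ne0$.
By straightening and (\ref{braid}), $A$ has no zero divisors and
$\epsilon(f_1f_2)=\epsilon(f_1)+\epsilon(f_2)$.

Suppose that $g\ne0$. Since $(gy)^n$ is a non-zero multiple of
$(g^ny)y^{n-1}$,
$$n\,\epsilon(gy)-(n-1)\,\epsilon(y)=\epsilon(g^ny)\in\ZZ_+^{2N}
\qquad\text{for all }n\ge1.$$
Hence $\epsilon(gy)-\epsilon(y)\in\ZZ_+^{2N}$. The monomial with this index
has the same weight as $g$. Subtracting a suitable multiple of it from $g$
preserves the hypothesis, and either lowers $\epsilon(gy)$ or makes $g$
zero. The process terminates. \epf

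\begin{lemma}\label{K2}
If the operator $K_j^2$ in $H$ belongs to $A$ for some $j$, then
$(\mathfrak g,J)$ is spherical.
\end{lemma}

\pf Let $\beta=w\alpha_{j'}$, with $j'\in J$ and $w$ in the Weyl group of
$\mathfrak l$. The character of $A^+$ is $w$-invariant. Hence
$H_{k\beta}=\CC z_\beta^k$, and two weights of $A^+$ can add up to $k\beta$
only if both are multiples of $\beta$. So only the monomials
$z_\beta^n\bar z_\beta^n$ contribute to the diagonal entry of $f\in A$ on
$H_{k\beta}$. By (\ref{shift}), this entry is bounded in $k$. For $K_j^2$ it
equals $q^{2k(\alpha_j,\beta)}$. Thus $(\alpha_j,\beta)\ge0$ for every such
$\beta$.

Suppose that $|J|>1$. Take a shortest path $j,i_1,\ldots,i_m=j'$ in the
Dynkin diagram from $j$ to another element of $J$. Then
$\beta=s_{i_1}\cdots s_{i_{m-1}}\alpha_{j'}$ has $(\alpha_j,\beta)<0$, a
contradiction.

So $J=\{j\}$. Suppose that $\mathfrak n$ is not abelian, and let $\beta$ be
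the highest root of degree one. It is conjugate to $\alpha_j$ under the Weyl
group of $\mathfrak l$. It is not the highest root of $\mathfrak g$, so
$\beta+\alpha_j$ is a root. If $\alpha_j$ is long, this forces
$(\alpha_j,\beta)<0$. The non-spherical cases with short $\alpha_j$ are
listed below, the first in the standard orthogonal coordinates $x_i$.
$$\begin{array}{c|c|c|c|c}
\text{type},\ j&C_n,\ 1<j<n&F_4,\ 3&F_4,\ 4&G_2,\ 1\\ \hline
\beta&x_1+x_{j+1}&\alpha_1+\alpha_2+\alpha_3+\alpha_4&
\alpha_1+2\alpha_2+3\alpha_3+\alpha_4&\alpha_1+\alpha_2
\end{array}$$
In each of them $2(\alpha_j,\beta)/(\alpha_j,\alpha_j)=-1$. \epf

A {\sl first order deformation} is an invariant deformation over
$\CC[h]/(h^2)$.

\begin{proposition}\label{fo}
Every first order deformation $X_h$ of $X$ is isomorphic to $X\oplus hX$
with the undeformed action and the product $m_0+h\sum\kappa_jC_j$, for some
$\kappa\in\CC^J$. If $X=A$ and $(\mathfrak g,J)$ is not spherical, then
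$\kappa=0$.
\end{proposition}

\pf Write $x\mapsto\bar x$ for reduction modulo $h$.

{\sl Step 1: $X_h$ is admissible.} For $x\in X_h$, the annihilator of
$L\bar x$ has finite codimension in the finitely generated algebra $L$, so
it is a finitely generated left ideal. It maps $x$ into the admissible
module $hX$. Therefore $\dim Lx<\infty$.

In particular each $K_i$ has a Jordan decomposition on $X_h$. Its unipotent
part is an algebra automorphism which commutes with $U$ and is the identity
on $hX$ and on $X_h/hX$. So it equals $1+hD$, where $D$ is a morphism with
$\partial D=0$. By proposition \ref{coc}, $D=0$.

{\sl Step 2: an embedding into formal series.} By lemma \ref{frob} there is
a morphism $\sigma:X_h\to\cF$ with $\sigma(hx)=\bar x$. The expression
$$\sigma(x_1x_2)-\sigma(x_1)\bar x_2-\bar x_1\sigma(x_2)$$
depends only on $\bar x_1,\bar x_2$ and is an invariant cocycle. Write it as
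$\sum\kappa_jC_j+\partial\chi$, and replace $\sigma(x)$ by
$\sigma(x)+\chi(\bar x)$. Then $x\mapsto\bar x+h\sigma(x)$ embeds the
$U$-module algebra $X_h$ into $\cF\oplus h\cF$ with the product
$m_0+h\sum\kappa_jC_j$. For $X=\cF$ this embedding is the required
isomorphism.

{\sl Step 3: the case $X=A$.} The matrix entries of $Q_t$ are regular at
$t=0$, so we may put $t=h\kappa$ in $Q_t$, in $e_j$ and in (\ref{impl}).
Composing our embedding with $Q_{h\kappa}$, we identify $X_h$ with a
subalgebra $Y\subset{\rm End}\,H\oplus h\,{\rm End}\,H$. It reduces to $A$
modulo $h$, and $Y\cap h\,{\rm End}\,H=hA$. It contains $1=2u-u^2$, where
$u$ is any lift of $1$. It is stable under ${\rm ad}\,L$ and under the
twisted commutators with $e_j$ and $\varphi_j$.

Choose a lift $Z\in Y$ of $z_j$ of weight $\alpha_j$, and write $e_j-Z=hg$.
The twisted commutators with $e_j$ and with $Z$ both preserve $Y$, so $g$
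satisfies the hypothesis of lemma \ref{int}. Hence $e_j\in Y$. In the same
way $\varphi_j\in Y$. Since $Lz_j$ and $L\bar z_j$ generate $A$, the unital
$\CC[h]$-algebra $Y$ is generated by $({\rm ad}\,L)e_j$ and
$({\rm ad}\,L)\varphi_j$. Thus $Y$ depends only on $\kappa$.

From the definitions of $e_j$ and $\varphi_j$,
$$\varphi_je_j-q_j^2e_j\varphi_j=c_j(1-q_j^2h\kappa_jK_j^2).$$
So $\kappa_jK_j^2\in A$. If $(\mathfrak g,J)$ is not spherical, lemma
\ref{K2} gives $\kappa=0$. If it is spherical, the $C_j$ preserve $A$ by
section 5. In either case $Q_{h\kappa}(A\oplus hA)$ is a subalgebra with all
the properties of $Y$ listed above, and so it coincides with $Y$. \epf

Suppose that $(\mathfrak g,J)$ is not spherical and that $C_j$ preserves
$A$. Then $m_0+hC_j$ is a first order deformation of $A$. It is trivial by
proposition \ref{fo}, contrary to the uniqueness in proposition \ref{coc}.
This completes the proof of theorem \ref{pol}.

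\medskip

{\bf Proof of theorem \ref{univ}.} In case ii) only $\tau=0$ is used below.
Suppose that a deformation agrees with $X_\tau$ modulo $h^n$; for $n=1$ this
holds with $\tau=0$. The coefficients of $h^n$ in the difference of the two
products and in the difference of the two actions satisfy the linearized
axioms. So they define a first order deformation. Proposition \ref{fo}
provides $\kappa$ and a linear map $\chi:X\to X$ such that
${\rm id}+h^n\chi$ carries our deformation to one which agrees with
$X_{\tau+h^n\kappa}$ modulo $h^{n+1}$. These corrections converge
$h$-adically, which proves existence.

Let $G:X_\tau\to X_{\tau'}$ be an isomorphism. Suppose that
$G={\rm id}+h^n\chi+\cdots$ and $\tau'=\tau+h^n\kappa+\cdots$ with $n\ge1$.
Then $\chi$ is a morphism of $U$-modules, and
$\sum\kappa_jC_j+\partial\chi=0$. By proposition \ref{coc}, $\kappa=0$ and
$\chi=0$. By induction, $\tau'=\tau$ and $G={\rm id}$. \epf

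\section{Concluding notes}

On every irreducible quantum bounded symmetric domain, Berezin's method
gives an explicit invariant deformation of the polynomial algebra, and all
invariant formal deformations arise from it. Two questions are not settled
here. For non-abelian $\mathfrak n$ we prove convergence on $\Lambda$ but do
not determine the exact domain of convergence. Also, theorem \ref{univ}
concerns formal deformations only, and it does not classify invariant
products far from $t=0$.

\end{document}
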